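# Risk-Sensitive Online Bidding and Line Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal randomized strategies for online bidding and line search under the two models of risk used in competitive analysis. The first measures cost by its conditional value-at-risk ($\mathrm{CVaR}_\delta$). We show that every strategy is dominated, at all levels $\delta$ simultaneously, by one geometric strategy with a uniformly random offset. This gives the exact optimal ratio for every $\delta$. The proof indexes targets by the inverse of the strategy's expected counting function and obtains a delay inequality for this inverse. The second model minimizes the expected ratio under *tail constraints*, which bound the probability of exceeding given ratios. For these problems, matching bounds were known only when that probability is zero. We solve the general case: every strategy is dominated by a mixture of geometric strategies, and a single explicit base is optimal when all thresholds are at least $2$ for bidding or $3$ for line search. In particular, a recent upper bound of Kraakman, Krekelberg, Liu and Liu is tight.

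## 1 Introduction

Online bidding and line search are the basic problems solved by doubling. Randomization lowers the optimal competitive ratio of the first from $4$ to $e$ [6], and that of the second from $9$ to about $4.591$ [2, 4, 12]. These improvements concern only the mean. On a single run, the optimal randomized strategies can have ratios of about $4.30$ and $10.95$, which are worse than the deterministic guarantees.

Two recent models account for such outcomes. Dinitz et al. [9] minimize the expected ratio subject to *tail constraints* $(\gamma,\varepsilon)$, which require that the ratio exceed $\gamma$ with probability at most $\varepsilon$. Christianson, Sun, Low and Wierman [5] replace the expected cost by its conditional value-at-risk. Both papers study ski rental, where risk changes the form of the optimal algorithm considerably.

Much less is known for doubling problems. Basiak et al. [3] and Kraakman et al. [13] found the optimal expected ratio for bidding under *pure* constraints, meaning $\varepsilon=0$. For $\varepsilon>0$, Kraakman et al. give upper bounds from geometric strategies, and their optimality was left open. For the conditional value-at-risk we know of no earlier result on either problem. This leads to our question: what are the optimal strategies for bidding and line search when the whole distribution of the cost matters?

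### 1.1 Contributions

We answer this question in both models.

**(1) Optimal Risk-Sensitive Strategies.** The optimal $\mathrm{CVaR}_\delta$-competitive ratios of bidding and line search are, respectively,
$$\min_{r>1}\frac{r^2\,(1-r^{-(1-\delta)})}{(r-1)(1-\delta)\ln r}\qquad\text{and}\qquad 1+\min_{r>1}\frac{r^2\,(1-r^{-2(1-\delta)})}{(r-1)(1-\delta)\ln r}$$
(Theorem 7). More generally, geometric strategies are optimal for every spectral risk measure (Theorem 6). For an arbitrary family of tail constraints, we reduce the problem exactly to the choice of a distribution over geometric bases (Theorem 9). We find the optimal base explicitly when the thresholds are at least $2$ for bidding or $3$ for line search (Theorem 10). This covers every case treated in [13].

**(2) Techniques.** The key idea of [5] is to describe a random decision by its inverse CDF. The conditional value-at-risk then becomes an integral over a sliding window, and competitiveness becomes a delay equation. We carry this idea from a single random decision to an infinite random sequence by inverting the expected number of its terms below a given value. The new step is a comparison between quantiles of the cost at different targets (Lemma 5), which needs no assumption on how the terms are correlated. For tail constraints, we use a rearrangement inequality to compare each step of a strategy with a geometric strategy of the same step size.

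**(3) Insights.** Unlike discrete ski rental and one-max search [5], neither problem has a phase transition in $\delta$: randomization helps for every $\delta<1$. The irregular optimal solutions that tail constraints produce in ski rental [9] do not appear either. For small thresholds, however, it can be necessary to randomize the base as well as the offset (Theorem 11).

### 1.2 Related Work

**Risk-aware online algorithms.** Tail constraints were introduced in [9] and extended to two-slope ski rental in [7]. Basiak et al. [3] study pure constraints for bidding, line search and TCP acknowledgment. Kraakman et al. [13] compute the exceedance probability of geometric bidding, and show that the uniform offset is best among periodic strategies with a fixed base. Our lower bounds apply to all strategies. We claim no novelty for the case $\varepsilon=0$, which we recover.

**Optimality of geometric strategies.** Geometric strategies with a random offset, and the log-uniform distribution of targets used in Section 4, are classical [4, 6, 10, 12]. Extracting a growth rate from an arbitrary strategy by an averaging argument follows Gal [10] and Kao et al. [11]. Expected counts of bids appear in the linear program of [6], and Degryse et al. [8] describe randomized bidding by one increasing function when optimizing expected cost with predictions. The rearrangement step in Lemma 8 is an instance of Lorentz's inequality [15], which we prove directly in the form we need.

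### 1.3 Notation

For a random variable $X$ and $q\in(0,1)$, let $F_X^{-1}(q)=\inf\{x:\mathbb P(X\le x)\ge q\}$. We write $[x]^+=\max\{x,0\}$, and $|B|$ for the Lebesgue measure of $B\subseteq\mathbb R$. Throughout, $U$ is uniform on $[0,1]$.

## 2 Background & Preliminaries

### 2.1 Risk Measures and Competitive Analysis

**Definition 1 (Spectral risk measure [1]).** Let $\sigma:(0,1)\to[0,\infty)$ be bounded and nondecreasing with integral $1$. The associated *spectral risk measure* is
$$\rho_\sigma[X]=\int_0^1\sigma(q)F_X^{-1}(q)\,dq .$$
For $\delta\in[0,1)$, the choice $\sigma=\mathbf 1_{(\delta,1)}/(1-\delta)$ gives $\mathrm{CVaR}_\delta$, the mean of the worst $(1-\delta)$-fraction of outcomes [16]. We set $\mathrm{CVaR}_1=\operatorname{ess\,sup}=\sup_{\delta<1}\mathrm{CVaR}_\delta$.

Spectral risk measures are monotone, commute with increasing affine maps, and are at least the expectation.

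**Definition 2 (Ratios and tail constraints).** Let $R(I)$ be the random ratio between a strategy's cost and the optimal cost on instance $I$. The strategy's *$\rho$-competitive ratio* is $\sup_I\rho[R(I)]$. For $\rho=\mathbb E$ we call it the *expected ratio*, and for $\rho=\mathrm{CVaR}_\delta$ it is the $\delta$-CR of [5]. For $\gamma>1$ and $\varepsilon\in[0,1)$, the strategy *satisfies the tail constraint* $(\gamma,\varepsilon)$ if $\mathbb P(R(I)>\gamma)\le\varepsilon$ for all $I$.

### 2.2 Online Problems Studied

**Online bidding.** A player submits increasing bids $x_1<x_2<\cdots$ until one reaches an unknown threshold $d\ge1$, and pays the sum of the bids. The optimal cost is $d$.

**Line search.** A target lies on one of the two sides of the origin at an unknown distance $d\ge1$. The searcher alternates between the sides, walking out to distance $x_i$ and back in round $i$, and pays the distance walked until the target is found. The optimal cost is $d$.

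**A common description.** Let $m$ be the number of sides, so $m=1$ for bidding and $m=2$ for line search. A deterministic strategy is a sequence $x_i\ge1$ with $x_{i+m}>x_i$ and $x_i\to\infty$, together with the side of $x_1$. A randomized strategy is a distribution over these. For a side $j$, let $j'$ be the other side, with $j'=j$ when $m=1$.

Put $S_i=x_1+\dots+x_i$ and $S_0=0$. For a target $(j,d)$, let $i^*$ be the first index on side $j$ with $x_{i^*}\ge d$, and define
$$K(j,d)=S_{i^*-m+1},\qquad Y(j,d)=K(j,d)/d .$$
The ratio is $R=Y$ for bidding and $R=1+2Y$ for line search, so it suffices to study $Y$. We will repeatedly use the following fact:
$$\text{if $x_i$ lies on side $j$ and $x_i<d$, then } K(j,d)\ge S_{i+1}. \tag{1}$$

For $r>1$, the strategy $\mathrm{Geo}(r)$ takes $x_i=r^{i-1+V}$, where $V$ is uniform on $[0,1)$ and the first side is uniform and independent of $V$. For a distribution $\nu$ on $(1,\infty)$, the strategy $\mathrm{Geo}(\nu)$ draws $r\sim\nu$ and runs $\mathrm{Geo}(r)$. Define
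$$Y_r=\frac{r^{2-mU}}{r-1},\qquad\text{so that}\qquad F_{Y_r}^{-1}(q)=\frac{r^{2-m(1-q)}}{r-1},\qquad \mathbb E Y_r=\frac{m-1+r}{m\ln r}. \tag{2}$$
Let $R_r$ be the corresponding ratio, $Y_r$ or $1+2Y_r$. The next lemma is standard, and we prove it in Appendix A.

**Lemma 3.** *For every target $(j,d)$, the strategy $\mathrm{Geo}(r)$ can be coupled with $Y_r$ so that $Y_r-\frac{r}{(r-1)d}\le Y(j,d)\le Y_r$.*

Thus the $\rho_\sigma$-competitive ratio of $\mathrm{Geo}(r)$ is $\rho_\sigma[R_r]$. Also, $\mathrm{Geo}(r)$ satisfies $(\gamma,\varepsilon)$ if and only if $\mathbb P(R_r>\gamma)\le\varepsilon$.

## 3 $\mathrm{CVaR}_\delta$-Competitive Bidding and Line Search: Optimal Algorithm and Lower Bound

The classical lower bounds average over a fixed distribution of targets. For bidding, averaging the $\mathrm{CVaR}_\delta$ in this way cannot prove more than $e$. Against any fixed distribution, some deterministic strategy has average ratio at most $e$, and the $\mathrm{CVaR}_\delta$ of a deterministic cost is that cost. The targets must therefore be chosen with the strategy in view.

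In [5], the adversary's choices are indexed by the quantiles of the algorithm's decision. A search strategy has no single CDF to invert, so we invert its expected counting function. For a strategy with finite expected ratio, define, for $d\ge1$ and $t\ge0$,
$$N_j(d)=\mathbb E\,\#\{i: x_i\text{ lies on side }j,\ x_i<d\},\qquad \phi_j(t)=\sup\{d\ge1:N_j(d)\le t\},$$
and let $\Phi_j(t)=\int_0^t\phi_j$. The following lemma, proved in Appendix B.1, provides a variable $K_j(t)$ that is the cost at the target $(j,\phi_j(t))$ with ties broken at random.

**Lemma 4.** *Each $\phi_j$ is finite, nondecreasing and unbounded. There are random variables $K_j(t)$, and constants $c_j\in[0,1]$ with average $1/m$, such that:*

1. *$K_j(t)$ is nondecreasing in $t$, and $K_j(t)\le K(j,d)$ for all $d>\phi_j(t)$;*
2. *$\mathbb P(K_j(s)\ne K_j(t))\le|s-t|$;*
3. *$\mathbb E K_j(t)\ge(m-1)\Phi_j(t)+\Phi_{j'}(t+c_j)$.*

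Part 3 controls only the mean cost. Part 2 says that advancing the target by $h$ changes at most an $h$-fraction of the outcomes. A low quantile at a later target is therefore bounded by a higher quantile at an earlier target. Integrating this comparison over a window turns a bound on means into a bound on risks, as we show in Appendix B.2.

**Lemma 5.** *For every spectral risk measure $\rho_\sigma$, every side $j$ and every $s\ge0$,*
$$\int_0^1\rho_\sigma[K_j(s+p)]\,dp\ \ge\ \int_0^1\sigma(q)\,\mathbb E K_j(s+q)\,dq .$$

Suppose now that $\rho_\sigma[Y(j,d)]\le\alpha$ for all targets. Then $\rho_\sigma[K_j(t)]\le\alpha\phi_j(t)$ by part 1 of Lemma 4, and the two lemmas give the delay inequality
$$\alpha\big(\Phi_j(s+1)-\Phi_j(s)\big)\ \ge\ \int_0^1\sigma(q)\Big[(m-1)\Phi_j(s+q)+\Phi_{j'}(s+q+c_j)\Big]dq. \tag{3}$$
The exponential functions that satisfy (3) with equality correspond to geometric strategies. In Appendix B.3 we show that no other solution does better.

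**Theorem 6.** *For every strategy with finite expected ratio, there is a base $r>1$ such that, for **every** spectral risk measure $\rho$, the strategy's $\rho$-competitive ratio is at least $\rho[R_r]$.*

The base does not depend on $\rho$, so the theorem extends to suprema of spectral risk measures, including $\mathrm{CVaR}_1$. On bounded variables, these suprema include all law-invariant coherent risk measures with the Fatou property [14].

Geometric strategies also attain the entire trade-off between any collection of such measures. The trade-off between $\mathrm{CVaR}_0$ and $\mathrm{CVaR}_1$ is the pure tail constraint problem of [3, 13]. For a single level we obtain the following result, proved in Appendix B.4.

**Theorem 7.** *For $\delta\in[0,1)$, let*
$$a_\delta=\min_{r>1}\ \frac{r^2}{r-1}\cdot\frac{1-r^{-m(1-\delta)}}{m(1-\delta)\ln r}.$$
*The optimal $\delta$-CR is $a_\delta$ for bidding ($m=1$) and $1+2a_\delta$ for line search ($m=2$). It is attained by $\mathrm{Geo}(r)$ at the unique minimizer. Moreover, $a_\delta<4$, and as $\delta\uparrow1$,*
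$$a_\delta=4-2m(1-\delta)\ln2+O\big((1-\delta)^2\big).$$

Some values are listed below, with the deterministic ratios in the last column.

| $\delta$ | $0$ | $1/2$ | $3/4$ | $1$ |
|---|---|---|---|---|
| Bidding | $e$ | $3.328$ | $3.658$ | $4$ |
| Line search | $4.591$ | $1+2e$ | $7.656$ | $9$ |

## 4 Tail-Constrained Bidding and Line Search: Characterization and Explicit Optimal Algorithm

Theorem 6 does not cover tail constraints with $\varepsilon>0$, because a quantile is not a spectral risk measure. These constraints are linear in the strategy, however, so here we may average over targets. We first compare one deterministic strategy with a mixture of geometric strategies whose bases are its own growth factors $S_i/S_{i-1}$. For $y\in\mathbb R$ and $u>0$, let $P_y(u)=\mathbb P(\ln Y_{e^u}>y)$.

**Lemma 8.** *Fix a deterministic strategy, and let $u_i=\ln(S_i/S_{i-1})$ for $i\ge2$. For all $n\ge3$ and $y\in\mathbb R$,*
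$$\sum_{j=1}^m\Big|\big\{\tau\in[0,\ln S_n-y]:\ \ln Y(j,e^\tau)>y\big\}\Big|\ \ge\ m\sum_{i=2}^{n-1}u_iP_y(u_i)-u_2 .$$

We prove the lemma in Appendix C.1. The weights $u_i$ do not depend on $y$, so one mixture serves for all thresholds. Taking expectations and passing to the limit gives the following theorem, proved in Appendix C.2.

**Theorem 9.** *For every strategy with finite expected ratio, there is a distribution $\nu$ on $(1,\infty)$ such that $\mathrm{Geo}(\nu)$ has no larger expected ratio and satisfies **every** tail constraint that the strategy satisfies. The optimal expected ratio under any family of constraints $(\gamma_i,\varepsilon_i)$ is therefore*
$$\inf\Big\{\int\mathbb E R_r\,d\nu(r)\ :\ \int\mathbb P(R_r>\gamma_i)\,d\nu(r)\le\varepsilon_i\ \text{ for all }i\Big\}.$$

Unless some threshold is small, the mixture can be replaced by one base. Write $\hat\gamma=\gamma$ for bidding and $\hat\gamma=(\gamma-1)/2$ for line search. Let $r_0$ be the base that minimizes $\mathbb E Y_r$, so $r_0=e$ for bidding and $r_0\approx3.591$ for line search.

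**Theorem 10.** *Suppose that all thresholds $\gamma_i$ are at least $2$ (bidding) or at least $3$ (line search). Define the closed interval*
$$\mathcal R=\Big\{r\ge2:\ \frac{r^{2-m\varepsilon_i}}{r-1}\le\hat\gamma_i\ \text{ for all }i\Big\}.$$
*If $\mathcal R$ is empty, no strategy with finite expected ratio satisfies the constraints. Otherwise $\mathrm{Geo}(r^*)$ is optimal, where $r^*$ is the point of $\mathcal R$ closest to $r_0$. The optimal expected ratio is $r^*/\ln r^*$ for bidding and $1+(1+r^*)/\ln r^*$ for line search.*

The proof is in Appendix C.3. The upper bound of [13, Theorem 2] assumes $\gamma_i\ge2.8311$ and uses the largest feasible base not exceeding $e$. Theorem 10 shows that this bound is optimal among all strategies. For example, the optimal expected ratio for bidding is $2/\ln2\approx2.885$ under the constraint $(4,0)$, and about $2.725$ under $(4,0.05)$.

Our last result, proved in Appendix C.4, determines when a constraint can be met at all. It also shows that Theorem 10 needs some lower bound on the thresholds.

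**Theorem 11.**

1. *Suppose $p=2-m\varepsilon>1$. Some strategy with finite expected ratio satisfies $(\gamma,\varepsilon)$ if and only if $\hat\gamma\ge p^p/(p-1)^{p-1}$.*
2. *For bidding, fix $1<\gamma<e/(e-1)$. For all $\varepsilon$ sufficiently close to $1$, some mixture of two bases satisfies $(\gamma,\varepsilon)$ and has a smaller expected ratio than every strategy $\mathrm{Geo}(r)$ that satisfies it.*

## 5 Conclusion

We found the optimal strategies for online bidding and line search under every spectral risk measure, and characterized the optimum under every family of tail constraints. The optimum is explicit except when some threshold is below $2$ for bidding or $3$ for line search, where it is the value of the linear program in Theorem 9.

Two questions remain: (a) search on three or more rays, where a strategy need not visit the rays cyclically, and (b) minimizing the $\delta$-CR subject to tail constraints with $\varepsilon>0$, which neither Theorem 6 nor Theorem 9 covers.

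## References

[1] C. Acerbi. Spectral measures of risk: a coherent representation of subjective risk aversion. *Journal of Banking & Finance* 26, 2002.

[2] R. Baeza-Yates, J. Culberson, G. Rawlins. Searching in the plane. *Information and Computation* 106, 1993.

[3] M. Basiak, M. Bienkowski, Y. Shin, A. Tatarczuk. Pure tail constraints for online problems. arXiv:2609.35337, 2026.

[4] A. Beck, D. J. Newman. Yet more on the linear search problem. *Israel Journal of Mathematics* 8, 1970.

[5] N. Christianson, B. Sun, S. Low, A. Wierman. Risk-sensitive online algorithms. COLT 2024; arXiv:2405.09859.

[6] M. Chrobak, C. Kenyon, J. Noga, N. Young. Incremental medians via online bidding. *Algorithmica* 50, 2008.

[7] Q. Cui, M. Dinitz. Controlling tail risk in two-slope ski rental. WAOA 2025.

[8] M. Degryse, I. Saakour, C. Dürr, S. Angelopoulos. The Pareto frontier of randomized learning-augmented online bidding. arXiv:2605.06106, 2026.

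[9] M. Dinitz, S. Im, T. Lavastida, B. Moseley, S. Vassilvitskii. Controlling tail risk in online ski-rental. SODA 2024.

[10] S. Gal. *Search Games*. Academic Press, 1980.

[11] M.-Y. Kao, Y. Ma, M. Sipser, Y. Yin. Optimal constructions of hybrid algorithms. *Journal of Algorithms* 29, 1998.

[12] M.-Y. Kao, J. Reif, S. Tate. Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem. *Information and Computation* 131, 1996.

[13] R. Kraakman, B. Krekelberg, A. H.-H. Liu, F.-H. Liu. A primal-dual approach to randomized online bidding with tail constraints. arXiv:2610.05580, 2026.

[14] S. Kusuoka. On law invariant coherent risk measures. *Advances in Mathematical Economics* 3, 2001.

[15] G. G. Lorentz. An inequality for rearrangements. *American Mathematical Monthly* 60, 1953.

[16] R. T. Rockafellar, S. Uryasev. Conditional value-at-risk for general loss distributions. *Journal of Banking & Finance* 26, 2002.

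## A Additional Details for Section 2

### A.1 Proof of Lemma 3

Extend $x_i=r^{i-1+V}$ and the sequence of sides to all $i\in\mathbb Z$. The new terms are smaller than $1$, so $i^*$ is unchanged. The exponents of the terms on side $j$ form a uniformly shifted copy of $m\mathbb Z$. Hence $x_{i^*}=d\,r^{m(1-U)}$ for a uniform $U$, and
$$\sum_{i\le i^*-m+1}x_i=x_{i^*}\,\frac{r^{2-m}}{r-1}=d\,Y_r .$$
The cost $K(j,d)$ is this sum minus $\sum_{i\le0}x_i=r^V/(r-1)$, which lies in $[0,r/(r-1)]$. ∎

## B Proofs for Section 3

In Appendices B and C, the strategy under consideration has $A=\sup_{j,d}\mathbb E Y(j,d)<\infty$.

### B.1 Proof of Lemma 4

Let $z_{j,1}<z_{j,2}<\cdots$ be the terms on side $j$, and put $Z_j(n)=\sum_{k\le n}z_{j,k}$. Every term is at least $1$, so (1) gives $N_j(d)\le Ad$. The function $N_j$ is nondecreasing, left-continuous and unbounded, with $N_j(1)=0$. Hence $\phi_j$ is finite, nondecreasing and unbounded, and
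$$N_j(\phi_j(t))\le t\le N_j(\phi_j(t)+).$$

**The counting process.** Choose $\theta_j(t)\in[0,1]$ so that
$$t=(1-\theta_j(t))\,N_j(\phi_j(t))+\theta_j(t)\,N_j(\phi_j(t)+),$$
taking $\theta_j(t)=0$ if the two values of $N_j$ agree. Let $\xi$ be uniform on $(0,1)$ and independent of the strategy. Let $n_j(t)$ count the terms $z_{j,k}<\phi_j(t)$, together with a term equal to $\phi_j(t)$ if there is one and $\xi<\theta_j(t)$. Then $n_j(t)$ is nondecreasing in $t$, and $\mathbb E n_j(t)=t$.

Let $b_j$ be the indicator that $x_1$ lies on side $j'$, and put $c_j=\mathbb E b_j$. For $m=1$ we have $b_1=1$, and for $m=2$ we have $b_1+b_2=1$. So the $c_j$ have average $1/m$. If exactly $n$ terms on side $j$ are smaller than $d$, then
$$K(j,d)=(m-1)Z_j(n)+Z_{j'}(n+b_j).$$
Define $K_j(t)$ to be this expression with $n=n_j(t)$.

**Parts 1 and 2.** The expression increases with $n$, and at least $n_j(t)$ terms on side $j$ lie below any $d>\phi_j(t)$. This proves part 1. For $s<t$, the event $K_j(s)\ne K_j(t)$ implies $n_j(t)-n_j(s)\ge1$. By Markov's inequality, it has probability at most $t-s$.

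**Part 3.** We claim that every integrable random integer $n\ge0$, however it depends on the strategy, satisfies
$$\mathbb E Z_j(n)\ge\Phi_j(\mathbb E n). \tag{4}$$
Put $t=\mathbb E n$ and $L=\phi_j(t)$. In every outcome,
$$Z_j(n)-Ln=\sum_{k\le n}(z_{j,k}-L)\ge-\sum_k[L-z_{j,k}]^+ .$$
Taking expectations gives $\mathbb E Z_j(n)\ge Lt-\int_1^LN_j(x)\,dx$.

For $s\le t$ we have $\phi_j(s)=1+|\{x\in[1,L]:N_j(x)\le s\}|$. Integrating over $s\in[0,t]$, and using $N_j\le t$ on $[1,L]$, gives
$$\Phi_j(t)=t+\int_1^L(t-N_j(x))\,dx=Lt-\int_1^LN_j(x)\,dx .$$
This proves (4). Part 3 follows by applying (4) to both summands of $K_j(t)$. ∎

### B.2 Proof of Lemma 5

Let $Q(q,t)=F^{-1}_{K_j(t)}(q)$, which is nondecreasing in both arguments. For $0<p<q<1$, part 2 of Lemma 4 gives
$$\mathbb P\big(K_j(s+q)\le Q(q,s+p)\big)\ \ge\ \mathbb P\big(K_j(s+p)\le Q(q,s+p)\big)-(q-p)\ \ge\ p .$$
Therefore $D(p,q):=Q(q,s+p)-Q(p,s+q)\ge0$ for $p<q$. By its definition, $D$ is antisymmetric.

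The left side of the lemma minus the right side equals
$$\int_0^1\!\!\int_0^1\sigma(q)D(p,q)\,dp\,dq=\iint_{p<q}\big(\sigma(q)-\sigma(p)\big)D(p,q)\,dp\,dq .$$
All integrals are finite, since $\sigma$ is bounded and $\mathbb E K_j(s+1)<\infty$. The last integrand is nonnegative because $\sigma$ is nondecreasing. ∎

### B.3 Proof of Theorem 6

We first choose the base, using only $A<\infty$. We then apply (3).

**The growth rate.** Let $f_j=\ln\Phi_j$, which is nonnegative and increasing on $[1,\infty)$. Parts 1 and 3 of Lemma 4 and the monotonicity of $\phi_j$ give
$$\Phi_{j'}(t+c_j)\le\mathbb E K_j(t)\le A\phi_j(t)\le4A\,\Phi_j(t+\tfrac14). \tag{5}$$
Since $c_j+c_{j'}\ge1$, two applications of (5) yield
$$\Phi_j(t+1)\le\Phi_j(t+c_j+c_{j'})\le4A\,\Phi_{j'}(t+c_j+\tfrac14)\le16A^2\,\Phi_j(t+\tfrac12).$$
Thus each $f_j$ changes by $O(1)$ on intervals of bounded length. In particular $f_j(T)=O(T)$, and (5) then gives $f_j(T)-f_{j'}(T)=O(1)$.

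We can therefore choose $T_k\to\infty$ and $\lambda\in[0,\infty)$ such that $f_j(T_k)/T_k\to\lambda$ for all $j$. Uniformly in $a,b\in[0,2]$,
$$\frac1{T_k}\int_1^{T_k+1}\big(f_j(s+a)-f_j(s+b)\big)\,ds=\frac{(a-b)f_j(T_k)+O(1)}{T_k}\ \longrightarrow\ (a-b)\lambda. \tag{6}$$

**The characteristic inequality.** Fix $\sigma$, and let $\alpha=\sup_{j,d}\rho_\sigma[Y(j,d)]$, which we may assume is finite. Dividing (3) by $\Phi_j(s+1)$ gives
$$\alpha\Big(1-e^{f_j(s)-f_j(s+1)}\Big)\ge\int_0^1\sigma(q)\Big[(m-1)e^{f_j(s+q)-f_j(s+1)}+e^{f_{j'}(s+q+c_j)-f_j(s+1)}\Big]dq .$$
Average this inequality over the sides $j$ and over $s\in[1,T_k+1]$. The left side is concave in its exponent, and the right side is convex in its exponents. By Jensen's inequality, the inequality remains true when each exponent is replaced by its average.

By (6), the averages of the first two exponents tend to $-\lambda$ and $\lambda(q-1)$. The map $j\mapsto j'$ is a bijection, so in the average of the third exponent we may replace $f_j(s+1)$ by $f_{j'}(s+1)$. Since the $c_j$ have average $1/m$, this average tends to $\lambda(q-1+1/m)$. We obtain
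$$\alpha\,(1-e^{-\lambda})\ \ge\ \big(m-1+e^{\lambda/m}\big)\int_0^1\sigma(q)e^{-\lambda(1-q)}\,dq .$$

The right side is positive, so the case $\sigma\equiv1$, $\alpha=A$ shows that $\lambda>0$. Set $r=e^{\lambda/m}$, which does not depend on $\sigma$. For both $m=1$ and $m=2$,
$$\frac{m-1+r}{1-r^{-m}}=\frac{r^2}{r-1}.$$
By (2), we conclude that
$$\alpha\ge\int_0^1\sigma(q)\frac{r^{2-m(1-q)}}{r-1}\,dq=\rho_\sigma[Y_r].\qquad∎$$

### B.4 Proof of Theorem 7

A strategy with finite $\delta$-CR has finite expected ratio. By Theorem 6 and Lemma 3, the optimal $\delta$-CR is therefore $\inf_r\mathrm{CVaR}_\delta[R_r]$. Put $\beta=1-\delta$ and $u=\ln r$. By (2),
$$\mathrm{CVaR}_\delta[Y_r]=\frac{e^{2u}}{e^u-1}\int_0^1e^{-m\beta uw}\,dw=\frac{r^2}{r-1}\cdot\frac{1-r^{-m\beta}}{m\beta\ln r}.$$

In the middle expression, the first factor is strictly log-convex in $u$ and the second is log-convex. The product is at least $\mathbb E Y_r$, which tends to infinity as $r\downarrow1$ and as $r\to\infty$. So the minimizer exists and is unique.

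The value at $r=2$ is less than $4$. This proves $a_\delta<4$, and it confines the minimizer to the compact set $\{r:\mathbb E Y_r\le4\}$. Since $r^2/(r-1)=4+(r-2)^2/(r-1)$, on this set the objective equals
$$4-2m\beta\ln2+\frac{(r-2)^2}{r-1}+O(\beta|r-2|)+O(\beta^2).$$
Its minimum is $4-2m\beta\ln2+O(\beta^2)$. ∎

## C Proofs for Section 4

Let $g(u)=-\ln(1-e^{-u})$, which is decreasing and convex on $(0,\infty)$. By (2), $\ln Y_{e^u}$ is uniform on the interval $[g(u)-(m-1)u,\ g(u)+u]$. Hence
$$m\,u\,P_y(u)=[u+g(u)-y]^+-[g(u)-(m-1)u-y]^+. \tag{7}$$

### C.1 Proof of Lemma 8

For $2\le i\le n-1$, define
$$J_i=\begin{cases}(\ln x_i,\ \ln x_{i+m}]&\text{if } i+m\le n-1,\\ (\ln x_i,\ \infty)&\text{otherwise.}\end{cases}$$
These intervals lie in $[0,\infty)$, and those that belong to the same side are disjoint.

Let $j$ be the side of $x_i$. If $\tau\in J_i$ and $\tau<\ln S_{i+1}-y$, then $\tau<\ln S_n-y$, and (1) gives $\ln Y(j,e^\tau)>y$. So such a $\tau$ is counted on the left side of the lemma. The set of these $\tau$ has measure
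$$\Big[\ln\frac{S_{i+1}}{x_i}-y\Big]^+-\mathbf 1_{\{i+m\le n-1\}}\Big[\ln\frac{S_{i+1}}{x_{i+m}}-y\Big]^+ .$$
From $x_i=S_i(1-e^{-u_i})$ we get, for $m\in\{1,2\}$,
$$\ln\frac{S_{i+1}}{x_i}=u_{i+1}+g(u_i),\qquad \ln\frac{S_{i+1}}{x_{i+m}}=g(u_{i+m})-(m-1)u_{i+m}.$$
The left side of the lemma is therefore at least
$$\sum_{i=2}^{n-1}[u_{i+1}+g(u_i)-y]^+-\sum_{i=2}^{n-1}[g(u_i)-(m-1)u_i-y]^+, \tag{8}$$
where extending the second sum to all $i\ge2$ only decreases the bound.

It remains to replace $u_{i+1}$ by $u_i$ in the first sum. Define $H(v)=\int_0^v\mathbf 1_{\{s+g(s)>y\}}\,ds$, so that $0\le H(v)\le v$. For all $u,v>0$,
$$[v+g(u)-y]^+-[u+g(u)-y]^+=\int_u^v\mathbf 1_{\{s+g(u)>y\}}\,ds\ \ge\ H(v)-H(u).$$
Indeed, if $v\ge u$, then $g(u)\ge g(s)$ on the range of integration. If $v<u$, then $g(u)\le g(s)$ on that range and the orientation of the integral is reversed.

Apply this with $(u,v)=(u_i,u_{i+1})$ and sum over $i$. The terms involving $H$ telescope to $H(u_n)-H(u_2)\ge-u_2$. Substituting into (8) and using (7) proves the lemma. ∎

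### C.2 Proof of Theorem 9

For $T>0$, let $n=n(T)$ be the least index with $S_n\ge e^T$. Then $n\to\infty$ almost surely as $T\to\infty$. Let $\mu_T$ be the random measure on $(0,\infty)$ that places mass $u_i/T$ at the point $u_i$ for each $2\le i\le n-1$. For $n\ge2$, its total mass is $(\ln S_{n-1}-\ln S_1)/T\le1$. Also define
$$B_T(y)=\frac1{mT}\sum_{j=1}^m\big|\{\tau\in[0,T]:\ln Y(j,e^\tau)>y\}\big| .$$

**The last step is short.** If $n\ge2$ and $d>S_{n-1}$, then $\max_jK(j,d)\ge S_n$ by (1). Use this with $d=e^T$ and with $d=e^{T-z}$, where $0\le z\le T$. Markov's inequality gives
$$\mathbb P(n\ge2,\ S_n>e^{T+z})\le mAe^{-z},\qquad \mathbb P(n\ge2,\ S_{n-1}<e^{T-z})\le mAe^{-z}.$$
Hence $u_n/T\to0$ in probability. Since $\ln S_{n-1}\ge T-u_n$, the total mass of the mean measure $\bar\mu_T=\mathbb E\mu_T$ tends to $1$.

**Averaging Lemma 8.** For $n\ge3$ we have $\ln S_n-y\le T+u_n+|y|$, so Lemma 8 gives
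$$B_T(y)\ge\int P_y\,d\mu_T-\frac{u_2+u_n+|y|}{T}.$$
The variable $\big[\int P_y\,d\mu_T-B_T(y)\big]^+$ is thus at most $1$ and tends to $0$ in probability. For each fixed $y$, it follows that
$$\mathbb E B_T(y)\ge\int P_y\,d\bar\mu_T-o(1). \tag{9}$$

**Passing to the limit.** Markov's inequality gives $\mathbb E B_T(y)\le Ae^{-y}$. By (7), $P_y(u)\to1$ as $u\downarrow0$, and $P_y(u)\to1/m$ as $u\to\infty$. So $P_y\ge1/3$ outside some compact interval $I_y\subset(0,\infty)$, and (9) gives
$$\limsup_{T\to\infty}\bar\mu_T\big((0,\infty)\setminus I_y\big)\le3Ae^{-y}.$$
Since $y$ is arbitrary, Prokhorov's theorem provides $T_k\to\infty$ along which $\bar\mu_{T_k}$ converges weakly to a probability measure $\mu$ on $(0,\infty)$. Let $\nu$ be the law of $e^u$ for $u\sim\mu$.

Each $P_y$ is bounded and continuous. So (9) implies that, for every $x>0$,
$$\int\mathbb P(Y_r>x)\,d\nu(r)\ \le\ \liminf_{k\to\infty}\ \frac1{mT_k}\sum_{j=1}^m\int_0^{T_k}\mathbb P\big(Y(j,e^\tau)>x\big)\,d\tau. \tag{10}$$
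If the strategy satisfies $(\gamma,\varepsilon)$, then the right side is at most $\varepsilon$ at $x=\hat\gamma$. Integrating (10) over $x>0$ and using Fatou's lemma gives $\int\mathbb E Y_r\,d\nu(r)\le A$.

By Lemma 3, $\mathrm{Geo}(\nu)$ meets these bounds at every target. The same lemma shows that every $\nu$ that is feasible in the stated linear program yields a feasible strategy, with expected ratio at most its objective value. This proves the formula for the optimum. ∎

### C.3 Proof of Theorem 10

Take a strategy with finite expected ratio that satisfies the constraints, and let $\nu$ be the distribution from the proof of Theorem 9.

**Removing bases below $2$.** The variable $\ln Y_r$ is uniform between $\ln\frac{r^{2-m}}{r-1}$ and $\ln\frac{r^2}{r-1}$. Both endpoints decrease on $(1,2]$. Moving the mass of $\nu$ on $(1,2)$ to the point $2$ therefore increases neither the mean nor any tail probability. So we may assume $r\ge2$.

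**Reduction to one base.** For $r\ge2$, the hypothesis on the thresholds gives $r^{2-m}/(r-1)\le2^{2-m}\le\hat\gamma_i$. The second term in (7) thus vanishes at $y=\ln\hat\gamma_i$. In terms of $v=1/\ln r\in(0,1/\ln2]$,
$$\mathbb P(Y_r>\hat\gamma_i)=\frac1m\big[1+v\,g(1/v)-v\ln\hat\gamma_i\big]^+,\qquad \mathbb E Y_r=\frac vm\big(m-1+e^{1/v}\big).$$
If $h$ is convex, then so is $v\mapsto v\,h(1/v)$. Hence both expressions are convex in $v$.

Let $\bar r\ge2$ be the base with $1/\ln\bar r=\int(1/\ln r)\,d\nu(r)$. By Jensen's inequality, $\mathrm{Geo}(\bar r)$ satisfies all the constraints and has no larger expected ratio than the original strategy.

**Choosing the base.** We have $\mathbb P(Y_r>\hat\gamma)\le\varepsilon$ if and only if $F_{Y_r}^{-1}(1-\varepsilon)\le\hat\gamma$. By (2), the feasible bases $r\ge2$ are exactly the points of $\mathcal R$. This set is a closed interval, because $r^{2-m\varepsilon}/(r-1)$ is log-convex in $\ln r$. Finally, $\mathbb E Y_r$ decreases for $r<r_0$ and increases for $r>r_0$, so its minimum over $\mathcal R$ is attained at $r^*$. ∎

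### C.4 Proof of Theorem 11

**Part 1.** If a strategy with finite expected ratio satisfies $(\gamma,\varepsilon)$, then (10) gives $\int\mathbb P(Y_r>\hat\gamma)\,d\nu(r)\le\varepsilon$. So some single base has $\mathbb P(Y_r>\hat\gamma)\le\varepsilon$, which means $r^p/(r-1)\le\hat\gamma$. Conversely, for any such base $\mathrm{Geo}(r)$ satisfies the constraint. The minimum of $r^p/(r-1)$ over $r>1$ is $p^p/(p-1)^{p-1}$, attained at $r=p/(p-1)$.

**Part 2.** Let $r_\gamma=\gamma/(\gamma-1)$, which exceeds $e$. For bidding, $\mathbb P(Y_r>\gamma)<1$ holds exactly when $r/(r-1)<\gamma$, that is, when $r>r_\gamma$. So for every $\varepsilon<1$, each feasible $\mathrm{Geo}(r)$ has expected ratio greater than $r_\gamma/\ln r_\gamma>e$.

Now fix $r_1>r_\gamma$, and let $p_1=\mathbb P(Y_{r_1}>\gamma)<1$. For $\varepsilon\in(p_1,1)$, use base $r_1$ with probability $(1-\varepsilon)/(1-p_1)$, and base $e$ otherwise. This mixture satisfies $(\gamma,\varepsilon)$, and its expected ratio tends to $e$ as $\varepsilon\uparrow1$. ∎
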